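\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\allowdisplaybreaks
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\vv}{\mathbf v}
\newcommand{\ee}{\mathbf e}
\newcommand{\eps}{\varepsilon}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\Y}{\mathcal Y}
\newcommand{\K}{\mathcal K}
\newcommand{\T}{\mathcal T}
\newcommand{\HH}{\mathcal H}

\begin{document}

\title[Instability of vortex rings]{Universal instability of vortex rings without swirl for 3-D incompressible Euler flows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that every steady vortex ring without swirl, with bounded, nonnegative and compactly supported potential vorticity, is orbitally unstable in the energy norm within the class of axisymmetric flows without swirl. This includes Hill's vortex and the thin energy maximizers, which are known to be stable among nonnegative vorticities. The perturbations are smooth, compactly supported and sign-changing. They are arbitrarily small in kinetic energy, in velocity, and in the $L^p\cap L^\infty$ norm of the potential vorticity, for any $p>2$. No steadiness is needed: we show that such perturbations force any nonnegative vortex either to disperse or to split into pieces arbitrarily far apart.
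\end{abstract}

\maketitle

\section{Introduction and Main results}

We consider the Euler equations in $\mathbb R^3$,
\begin{equation*}
\partial_t u+(u\cdot\nabla)u=-\nabla \mathsf p,\qquad \nabla\cdot u=0,
\end{equation*}
for axisymmetric velocities without swirl, $u=u^r(t,r,z)\ee_r+u^z(t,r,z)\ee_z$. Let $\Pi=\{(r,z)\mid r>0\}$ and $d\nu=r\,dr\,dz$. Let $\K$ be the inverse of
\[
\mathcal L\psi=-\frac1r\partial_r\Big(\frac1r\partial_r\psi\Big)-\frac1{r^2}\partial_z^2\psi .
\]
In terms of the potential vorticity $\zeta=\omega^\theta/r$, the equations become
\begin{equation}\label{euler}
\partial_t\zeta+u\cdot\nabla\zeta=0,\qquad u=\vv[\zeta]:=\frac1r\big(-\partial_z\K\zeta,\ \partial_r\K\zeta\big).
\end{equation}
All Lebesgue norms $\|\cdot\|_p$ are taken with respect to $\nu$. Let $\Y$ be the space of bounded measurable functions on $\Pi$ with bounded support. For data in $\Y$, equation \eqref{euler} has a unique global solution. It is transported by a $\nu$-preserving flow $\Phi_t$, and it conserves $\|u\|_2$; see \cite{Dan,UY}.

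By a \emph{steady vortex ring} we mean a solution $\zeta_0(r,z-Wt)$ with $0\le\zeta_0\in\Y$, $\zeta_0\ne0$. Examples are Hill's spherical vortex, the rings of Fraenkel and Berger \cite{FB}, Norbury's family (see \cite{QZ}), and the non-swirling thin rings of Cao and Zhan \cite{CZ}. Cao and Zhan ask whether their rings are stable. The question goes back to Kelvin and to Benjamin \cite{Ben}, who expected stability for rings that maximize the energy.

The rigorous results for \eqref{euler} support that expectation. Choi \cite{Choi} proved orbital stability of Hill's vortex, and thin rings were treated in \cite{CLQZZ,CQYZZ}. Abe and Woo \cite[Theorem 1.5(iv)]{AW} showed that for Hill's vortex it is enough that the datum be close in one $L^p$ norm, $1<p<\infty$, and have nearly the same impulse $\int r^2\zeta\,d\nu$. These theorems assume that the perturbed vorticity is nonnegative. For the planar Lamb dipole, Abe, Choi, Jeong and Qin \cite{ACJQ} removed the sign condition for perturbations with a small first moment. They identified incoming vorticity of opposite sign as the reason for that hypothesis.

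In the direction of instability, Choi and Jeong \cite{CJ} and Guo, Jeong and Zhao \cite{GJZ} proved filamentation and growth of derivatives. In their solutions the bulk of the ring survives. Shnirelman \cite{Shn} studied instability in the energy norm under small external forces.

The purpose of this paper is to show that the bulk of every ring can be changed by a definite amount, without any force, by a perturbation which has small energy and is uniformly weak.

Given $0\le \zeta_0\in\Y$ and a perturbation $\sigma\in\Y$, let $\zeta(t)$ be the solution with datum $\zeta_0+\sigma$, and let $\Phi_t$ be its flow. We write
\[
\zeta(t)=\zeta^c(t)+\sigma(t),\qquad \zeta^c(t)=\zeta_0\circ\Phi_t^{-1},\qquad \sigma(t)=\sigma\circ\Phi_t^{-1},
\]
and call $\zeta^c$ the \emph{core}. With $B_\rho(x)=\{y\in\overline\Pi\mid |x-y|<\rho\}$, its local circulation is
\[
q(t,x)=\int_{B_1(x)}\zeta^c(t)\,d\nu,\qquad x\in\overline\Pi .
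\]

\begin{theorem}\label{thm}
Let $0\le\zeta_0\in\Y$, $\zeta_0\ne0$, and let $m>0$. There exists $\eta\in(0,m)$, depending only on $\zeta_0$ and $m$, with the following property. For all $L>0$, $\delta>0$ and $p\in(2,\infty)$ there exist $\sigma\in C_c^\infty(\Pi)$ and $t\ge0$ such that:
\begin{itemize}
\item[(i)] $\int\sigma\,d\nu=\int r^2\sigma\,d\nu=0$ and
\begin{equation}\label{small}
\|\vv[\sigma]\|_2+\|\vv[\sigma]\|_\infty+\|\sigma\|_p+\|\sigma\|_\infty<\delta;
\end{equation}
\item[(ii)] at time $t$ the core has dispersed or split, that is,
\[
\max_x q(t,x)<m\qquad\text{or}\qquad \diam\{x\mid q(t,x)>\eta\}>L .
\]
\end{itemize}
\end{theorem}

Note that $\eta$ depends neither on $\delta$ nor on $L$.

\begin{corollary}\label{cor}
Let $0\le\zeta_0\in\Y$, $\zeta_0\neq0$. Suppose that the unperturbed solution $\bar\zeta$ is supported at each time in a ball of fixed radius centered on the axis. Then there exists $c_1>0$ with the following property. For all $\delta>0$ and $p\in(2,\infty)$ there are $\sigma$ as in Theorem \ref{thm}(i) and $t\ge0$ such that
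\[
\|\vv[\zeta(t)]-\vv[f]\|_2\ge c_1,\qquad \|\zeta(t)-f\|_s\ge c_1\quad(1\le s\le\infty)
\]
for every axial translate $f$ of every state $\bar\zeta(t')$. In particular, every steady vortex ring is orbitally unstable.
\end{corollary}

\begin{remark}
We compare these statements with earlier work and indicate their limits.
\begin{itemize}
\item No variational, spectral or smoothness property of the ring is used. Unsteady bounded structures, such as rings that leapfrog forever, are covered as well.
\item For $p>2$, the theorem of Abe and Woo quoted above is false without the sign condition. It remains false if the perturbation is also required to have small energy.
\item The perturbation is spread over a long distance. We do not claim that $\sigma$ is small in $L^1$ or $L^2$, or that $r\sigma$ or $\nabla\sigma$ is uniformly small. There is thus no conflict with stability under localized perturbations, as in \cite{ACJQ}.
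\item We do not decide which alternative in (ii) occurs. Rings with swirl are not covered, since the proof uses the maximum principle for $\zeta$.
\end{itemize}
\end{remark}

The proof is by contradiction. A core that neither disperses nor splits must travel, and it drags material lines to arbitrary lengths. Weak vorticity aligned with such lines gains an arbitrarily large factor of energy when the core passes. We place $\eps^{-2}$ such \emph{seeds}, of amplitude $\eps$, along the path of the core. Together they would extract more energy than the flow contains. The seeds must be adapted to the perturbed motion over a time of order $\eps^{-2}$, during which we cannot compare it with the unperturbed motion. We therefore obtain them from Schauder's theorem.

Several ingredients are borrowed. The linear amplification is the mechanism of Orr \cite{Orr}, driven here by the drift of Darwin \cite{Dar}; compare rapid distortion theory \cite{Hunt}. Topological lower bounds on stretching appear in \cite{DEJ}. The sign of the derivative of the axial moment is used in \cite{CJ2}, and the symmetrization of the Biot--Savart kernel in \cite{BCM}. The estimates with moving weights follow the idea of Martel and Merle \cite{MM}. A splitting of the vorticity in a moving frame is also used in \cite{ACJQ}.

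\section{Vortex Rings in Weak Ambient Vorticity and Proof of Theorem \ref{thm}}

We identify functions on $\overline\Pi$ with axisymmetric functions on $\mathbb R^3$. We write $\ee=(0,1)$, $\langle a\rangle=1+|a|$ and $\kappa=\|\zeta_0\|_1$. Set
\[
(f,g)_*=\int f\,\K g\,d\nu,\qquad \|f\|_*=(f,f)_*^{1/2}=\|\vv[f]\|_2,\qquad \|\varphi\|_\HH^2=\int\frac{|\nabla\varphi|^2}{r^2}\,d\nu .
\]
For $\varphi\in C_c^\infty(\Pi)$ we have
\begin{equation}\label{dual}
\|\mathcal L\varphi\|_*=\|\varphi\|_\HH,\qquad \Big|\int f\varphi\,d\nu\Big|\le\|f\|_*\|\varphi\|_\HH .
\end{equation}
Let $K(x,y)$ and $H(x,y)$ be the kernels of $\K$ and $\vv[\cdot]$ with respect to $\nu$, and put
\[
\mathcal N_\rho f(x)=\int_{B_\rho(x)}H(x,y)f(y)\,d\nu(y),\qquad \T(f,w,g)=\int f\,w\cdot\nabla\K g\,d\nu .
\]
Note that $|\nabla\K g|=r|\vv[g]|$ and $\T(f,\vv[g],g)=0$. Suppose that $\partial_tf+w\cdot\nabla f=h$, where $f,h$ are bounded with bounded support and $w$ is bounded and divergence free. Regularizing $K$, whose gradient is locally integrable, gives
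\begin{equation}\label{energy}
\frac{d}{dt}\,\frac12\|f\|_*^2=\T(f,w,f)+(h,f)_* .
\end{equation}

The symbol $\lesssim$ indicates an absolute constant. The following estimates are proved in the Appendix.

\begin{lemma}\label{kernel}
Let $f\in\Y$, $x=(r,z)$, $y=(r',z')$, $d=|x-y|$ and $\rho>0$. Then
\begin{gather}
|H(x,y)|\lesssim\min\{d^{-1},\,r'^2d^{-3}\},\qquad |H(x,y)+H(y,x)|\lesssim(r'd)^{-1/2},\label{H}\\
|K(x,y)|\lesssim\min\{(rr')^{11/20}d^{-1/10},\,(rr')^2d^{-3}\},\label{K}\\
\int|f(y)|\,|x-y|^{-1}d\nu(y)\lesssim\|rf\|_\infty^{1/2}\|f\|_1^{1/2},\label{sup}\\
|\vv[f](x)-\mathcal N_\rho f(x)|\lesssim\frac{\|f\|_*}{\rho\,(r+\rho)^{1/2}}+\frac1\rho\int_{B_\rho(x)}|f|\,d\nu,\label{near}\\
\int f\,\vv[f]\cdot\ee\,d\nu\ge\frac18\int_{\mathbb R}\Big(\int\frac{r'^2f(y)\,d\nu(y)}{(r'^2+(z-z')^2)^{3/2}}\Big)^2dz.\label{virial}
\end{gather}
If $\supp f\subset \overline{B_\rho(0)}$ and $x_0$ is on the axis, then
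\begin{equation}\label{axis}
|\vv[f](x)-\vv[f](x_0)|\lesssim\rho\|f\|_\infty|x-x_0| .
\end{equation}
If $\theta=1$ on $\supp f$ and $\theta w$ is bounded and Lipschitz in $\mathbb R^3$, then
\begin{equation}\label{strain}
|\T(f,w,f)|\lesssim\int|\vv[f]|^2\,|\nabla_{\mathbb R^3}(\theta w)|\,d\nu .
\end{equation}
\end{lemma}

We also use continuous dependence, in the following form. Let $f_n\in\Y$ be bounded in $L^1\cap L^\infty$ and supported in a common cylinder about the axis, and let $f_n\to f\in\Y$ in $L^2$. Then the corresponding flows converge locally uniformly in $(t,x)$. Indeed, by \eqref{sup} the supports stay in a common cylinder on bounded time intervals. The velocities are therefore uniformly bounded and log-Lipschitz. By \eqref{H} every subsequential limit solves \eqref{euler} with datum $f$, and uniqueness identifies it.

From now on $\zeta_0$ and $m$ are fixed, and $\eta$ is small in terms of them. \emph{We assume that Theorem \ref{thm} fails for some $L$, $p$ and $\delta\in(0,1)$.} Three further parameters will be chosen in this order: $\tau$ large, $P$ large, $\eps$ small. Constants $A$ depend only on $\zeta_0$ and $m$. Constants $C$ may also depend on $\eta$ and $L$. Constants $C^*$ may in addition depend on $\tau$. None of them depends on $P$ or $\eps$. The notation $o(1)$ refers to $\eps\to0$ with the other parameters fixed.

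\begin{lemma}\label{closed}
For every $\sigma\in\Y$ satisfying \eqref{small} and every $t\ge0$,
\begin{equation}\label{coh}
\max_xq(t,x)\ge m,\qquad \diam\{q(t,\cdot)>\eta\}\le L .
\end{equation}
\end{lemma}

\begin{proof}
For $\sigma$ as in Theorem \ref{thm}(i) this is our assumption. In general, take $\sigma_n\in C_c^\infty(\Pi)$ with uniformly bounded supports, $\|\sigma_n\|_\infty\le\|\sigma\|_\infty$ and $\sigma_n\to\sigma$ in $L^1$. Choose $h_n$, bounded in a fixed two-dimensional subspace of $C_c^\infty(\Pi)$, with the same circulation and impulse as $\sigma_n$. Subtract from $\sigma_n$ the average of $n$ disjoint axial translates of $h_n$.

This average is $O(1/n)$ in $L^\infty$ and $O(1)$ in $L^1$. By \eqref{sup} and $|\K f|\le r^2\|\vv[f]\|_\infty$, its velocity tends to zero in $L^\infty\cap L^2$, and so does that of $\sigma_n-\sigma$. Hence the corrected functions satisfy (i) for large $n$. Their local circulations converge uniformly at each time, so \eqref{coh} passes to the limit.
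\end{proof}

Whenever \eqref{coh} holds, we define the axial position of the core by
\[
Z(t)=\frac{\iint z\,(q(t,x)-\eta)_+\,dr\,dz}{\iint (q(t,x)-\eta)_+\,dr\,dz}.
\]
It depends continuously on $t$ and on the flow.

\subsection{Motion of a coherent core}\label{motion}
In this subsection $T$ is a positive integer, and $\sigma\in\Y$ satisfies
\begin{equation}\label{weak}
\|\sigma\|_*\le1,\qquad|\sigma|\le\Lambda\eps,\qquad r\le\eps^{-4/3}\ \text{ on }\supp\sigma(t)\ \text{ for }0\le t\le T .
\end{equation}
The fixed number $\Lambda$ affects only how small $\eps$ must be. All estimates are uniform in $T$, $\sigma$ and $t\in[0,T]$. By conservation of energy, $\|u\|_2\le A$.

\begin{lemma}\label{ambient}
Let $\rho=\eps^{2/5}$. Then $\vv[\sigma(t)]=o(1)$ uniformly on $\{r\le2\eps^{-9/10}\}$, and $u-\mathcal N_\rho\zeta^c=o(1)$ uniformly on $\{r\ge\eps^{-9/10}\}$. Consequently,
\begin{equation}\label{growth}
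|u|\le A\langle r\rangle^{1/2}.
\end{equation}
Moreover, \eqref{weak} at $t=0$ alone implies $\|\vv[\sigma]\|_\infty=o(1)$.
\end{lemma}

\begin{proof}
In the first region let $D=\eps^{-1/20}$ and write
\[
\vv[\sigma(t)]=(u-\mathcal N_D\zeta)-(\vv[\zeta^c]-\mathcal N_D\zeta^c)+\mathcal N_D\sigma(t).
\]
On $B_D(x)$ we have $|r\sigma(t)|\lesssim\Lambda\eps^{1/10}$. By \eqref{H} and \eqref{near}, the right side is at most $A(D^{-1}+\Lambda\eps^{1/10}D)=o(1)$.

In the second region, apply \eqref{dual} to $\zeta$ and a bump function equal to $1$ on $B_\rho(x)$ and supported in $B_{2\rho}(x)$. Its $\HH$-norm is $\lesssim r^{-1/2}$. Since $\zeta^c\ge0$ and $|r\sigma(t)|\le\Lambda\eps^{-1/3}$, we get
\[
\int_{B_\rho(x)}\zeta^c\,d\nu\le A\big(r^{-1/2}+\Lambda\eps^{-1/3}\rho^2\big).
\]
Thus \eqref{near} gives $|u-\mathcal N_\rho\zeta^c|\le A(r^{-1/2}\rho^{-1}+\Lambda\eps^{-1/3}\rho)=o(1)$.

Now \eqref{growth} follows from \eqref{H} and \eqref{sup}. For the last assertion, repeat the argument at $t=0$ with $\zeta_0$ replaced by zero.
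\end{proof}

For the rest of the subsection we also assume \eqref{coh}.

\begin{lemma}\label{position}
For each $t$ there is a point $x_t\in\{r\le A\}$ with $q(t,x_t)\ge m$. Moreover, $\{q(t,\cdot)>\eta\}\subset B_C(Z(t)\ee)$, and $|Z(t)-Z(t')|\le C$ for $|t-t'|\le1$.
\end{lemma}

\begin{proof}
Suppose that $q(t,x)\ge m$ and $3\le r\le\eps^{-9/10}$. The same use of \eqref{dual}, at unit scale, gives $m\le Ar^{-1/2}+o(1)$, so $r\le A$. Thus at each time $\{q\ge m\}$ meets $\{r\le A\}$ or $\{r\ge\eps^{-9/10}\}$. The two corresponding sets of times are closed. They are disjoint by \eqref{coh}, and the first contains $0$. Hence the first is all of $[0,T]$. The inclusion now follows from \eqref{coh}.

By \eqref{growth}, the material in $B_1(x_t)$ at time $t$ lies in $B_A(x_t)$ at time $t'$. Hence $q(t',\cdot)\ge m/A>\eta$ somewhere within distance $A$ of $x_t$. This gives the last claim.
\end{proof}

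Far from the axis, dilute vorticity can have large velocity. The next lemma shows that it still drifts slowly on average. For a locally Lipschitz field $V:\overline\Pi\to\mathbb R^2$, put $V^\sharp(x)=\sup_{B_1(x)}(|V|+|\nabla V|)$.

\begin{lemma}\label{drift}
Let $\gamma=\eta^{1/3}$. There are a constant $C_1$ and a number $c_0>0$, the latter depending only on $\zeta_0$ and $m$, such that:
\begin{itemize}
\item[(a)] $|u(t,x)|\le A\gamma+A(\langle r\rangle q(t,x))^{1/2}$ for $x\notin B_{C_1}(Z\ee)$;
\item[(b)] $\big|\int\zeta^c\,u\cdot V\,d\nu\big|\le A\gamma\int\zeta^cV^\sharp\,d\nu+C\sup_{B_{C_1+1}(Z\ee)}|V|$ for every $V$;
\item[(c)] $\int\zeta^c\varphi(z)u^z\,d\nu\ge c_0$ if $0\le\varphi\le1$, $|\varphi'|\le1$, and $\varphi=1$ for $|z-Z|\le C_1+1$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose $C_1$ so that $U=\overline\Pi\setminus B_{C_1}(Z\ee)$ has distance at least $\gamma^{-1}+2$ from $\{q>\eta\}$. For $x\in U$, cover $B_{1/\gamma}(x)$ by unit discs. Then \eqref{H} gives
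\[
|\vv[\zeta^c](x)-\mathcal N_1\zeta^c(x)|\lesssim\eta\gamma^{-2}+\kappa\gamma\le A\gamma .
\]
Together with \eqref{sup} and Lemma \ref{ambient}, this proves (a).

Let $V$ vanish outside $U$, and let $\rho\le1$. Exchanging $x$ and $y$, we see that $2\int\zeta^c\,V\cdot\mathcal N_\rho\zeta^c\,d\nu$ equals
\[
\iint_{|x-y|<\rho}\zeta^c(x)\zeta^c(y)\Big[\big(H(x,y)+H(y,x)\big)\cdot V(x)+H(y,x)\cdot\big(V(y)-V(x)\big)\Big]d\nu\,d\nu .
\]
The bracket is $\lesssim V^\sharp(x)\big(1+(r'|x-y|)^{-1/2}\big)$. If $V^\sharp(x)\ne0$, then $q(t,x)\le\eta$, and the Cauchy--Schwarz inequality gives
\[
\int_{B_1(x)}\zeta^c(y)\,(r'|x-y|)^{-1/2}\,d\nu(y)\le A\eta^{1/2}.
\]
Split $V$ by a partition of unity subordinate to the two regions of Lemma \ref{ambient}. We obtain
\begin{equation}\label{far}
\Big|\int\zeta^c\,\vv[\zeta^c]\cdot V\,d\nu\Big|+\Big|\int\zeta^c\,u\cdot V\,d\nu\Big|\le A\gamma\int\zeta^cV^\sharp\,d\nu .
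\end{equation}

Let $\theta$ be a $1$-Lipschitz cutoff, equal to $1$ on $B_{C_1}(Z\ee)$ and to $0$ outside $B_{C_1+1}(Z\ee)$. For general $V$, apply \eqref{far} to $(1-\theta)V$ and \eqref{growth} to $\theta V$. This proves (b).

For (c), apply \eqref{far} to $(\varphi-\theta)\ee$ and $(1-\theta)\ee$, and Lemma \ref{ambient} on $\supp\theta$. This gives
\[
\int\zeta^c\varphi\,u^z\,d\nu\ge\int\zeta^c\,\vv[\zeta^c]\cdot\ee\,d\nu-A\gamma .
\]
Since $\zeta^c\le\|\zeta_0\|_\infty$, at least $m/2$ of the circulation in $B_1(x_t)$ lies in $\{1/A\le r\le A\}$. By \eqref{virial}, the last integral is therefore at least some $2c_0(\zeta_0,m)>0$. Take $\eta$ so small that $A\gamma\le c_0$.
\end{proof}

Put $c=c_0/(4\kappa)$. Our last requirement on $\eta$ is that the finitely many quantities $A\gamma$ arising in the proof of Lemma \ref{leak} be at most $c/8$.

\begin{lemma}\label{speed}
There is $C_2>c$ such that, for $0\le t'\le t\le T$,
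\[
c(t-t')-C\le Z(t)-Z(t')\le C_2(t-t')+C .
\]
\end{lemma}

\begin{proof}
Let $Y$ interpolate $Z$ linearly between integer times. By Lemma \ref{position}, $|Y'|+|Y-Z|\le C_2$ for some $C_2>c$. This gives the upper bound.

Fix a smooth $\varphi$ with $0\le\varphi\le1$, equal to $1$ on $[-1,1]$ and to $0$ outside $[-2,2]$. For scales $\mu_1<\mu_2<\cdots$, with $\mu_1$ large, set
\[
M_k(t)=\int\zeta^c\,\varphi\Big(\frac{z-Y(t)}{\mu_k}\Big)d\nu\in[m,\kappa].
\]
Given $\mu_k$, take an integer $s_k\ge16\kappa\mu_k/c_0$, and let $I\subset[0,T]$ be an interval of length $s_k$. Differentiate in time the integral of $\zeta^c$ against $\int_0^{z-Y}\varphi(a/\mu_k)\,da$. By Lemma \ref{drift}(c),
\[
\int_IY'M_k\,dt\ge c_0s_k-4\kappa\mu_k\ge\tfrac34c_0s_k .
\]

Let $\mu_{k+1}\ge2\mu_k+C_2s_k$ and $\overline M=\max_IM_k$. For $t,t'\in I$, the cutoff defining $M_k(t')$ lies below the one defining $M_{k+1}(t)$. By Lemma \ref{drift}(b), the integral of $\zeta^c$ against the latter cutoff, held fixed, changes at rate at most $C/\mu_{k+1}$. Hence
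\[
0\le\overline M-M_k(t)\le M_{k+1}(t)-M_k(t)+Cs_k/\mu_{k+1}\qquad(t\in I).
\]
Choose $\mu_{k+1}$ so large that $C_2Cs_k/\mu_{k+1}\le c_0/4$. Then
\[
\overline M\int_IY'\,dt\ge \frac{c_0s_k}2-C_2\int_I(M_{k+1}-M_k)\,dt .
\]
Since $m\le\overline M\le\kappa$ and $M_{k+1}\ge M_k$, it follows that
\[
\int_IY'\,dt\ge2c|I|-\frac{C_2}{m}\int_I(M_{k+1}-M_k)\,dt .
\]
By additivity, this holds for all $k\le n$ on every interval of length $s_1\cdots s_n$. Average over $k\le n$, with $n\ge C_2\kappa/(mc)$. The sum telescopes, so $\int_IY'\,dt\ge c|I|$ on each such interval. The lower bound follows.
\end{proof}

We define a monotone substitute for $Z$ by
\begin{equation}\label{xi}
\xi'=\min\{C_2,\max\{c,Z-\xi\}\},\qquad\xi(0)=Z(0).
\end{equation}
This definition requires only \eqref{coh}. Under the present hypotheses, $|\xi-Z|\le C$. To see this, apply Lemma \ref{speed} on the maximal intervals where $Z-\xi<0$ or $Z-\xi>C_2$. On these, $\xi'=c$ and $\xi'=C_2$ respectively.

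\begin{lemma}\label{leak}
There is $R\le C$ such that $B_1(x_t)\subset B_R(\xi\ee)$,
\begin{equation}\label{cone}
\supp\zeta^c(t)\subset\{z-\xi(t)+r/2\le R\},
\end{equation}
and
\begin{equation}\label{kato}
\int_0^Tk(t)\,dt\le C,\qquad\text{where}\quad k(t)=\int_{|x-\xi\ee|\ge R}\zeta^c\,|x-\xi\ee|^{-11/10}\,d\nu .
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1.} By Lemma \ref{drift}(b), the function $E=\int\zeta^ce^{r+z-\xi}d\nu$ satisfies $E'\le-cE/2+C$. Hence $E\le C$, and $q\le Ce^{-(r+z-\xi)}$. On the half-line $z-\xi+r/2=C_3$ we get $\langle r\rangle q\le Ce^{-C_3}$. For $C_3$ large, Lemma \ref{drift}(a) gives $|u|\le c/2$ there. So $z-\xi+r/2$ strictly decreases along any trajectory that meets this half-line. If $C_3$ is large enough for the initial support to lie below it, \eqref{cone} holds with $C_3$ in place of $R$.

\emph{Step 2.} Write $a=\xi(t)-z$ for the distance behind the core, and let $Q_d(t)=\int_{a\ge d}\zeta^c\,d\nu$. Let $g(s)=(1+e^{-s})^{-1}$. For $d$ large and $t\ge t_0$, set
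\[
G(t)=\int\zeta^c\,g\big(a-\tfrac d2-\tfrac c2(t-t_0)\big)\,d\nu .
\]
Since $|g''|\le g'$, Lemma \ref{drift}(b) gives $G'\ge-Ce^{-d/2-c(t-t_0)/2}$. Therefore
\[
Q_{d+6}(t)\ge Q_{d-1}(t_0)-Ce^{-d/2}\qquad\text{for }t\ge t_0+3d/c .
\]
Call $t$ \emph{bad} if $Q_{d-1}(t)-Q_{d+6}(t)>e^{-d/4}$. Along any $3d/c$-separated sequence of bad times, $Q_{d-1}$ increases by at least $e^{-d/4}/2$ at each step. As $Q_{d-1}\le\kappa$, the measure of the set of bad times is bounded independently of $T$.

At all other times, points of $\supp\zeta^c$ with $d\le a\le d+5$ satisfy $q\le e^{-d/4}$. By Step 1 they also satisfy $r\le2(C_3+d+5)$. Fix $d$ so large that Lemma \ref{drift}(a) gives $|u|\le c/4$ at these points, and that $\{a\ge d\}$ misses $B_{C_1+1}(Z\ee)$.

\emph{Step 3.} Let $h$ be a bounded function whose derivative is continuous, vanishes for $a\le d$, is linear on $[d,d+1]$, and equals $a^{-11/10}$ for $a\ge d+1$. Then
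\[
\frac d{dt}\int\zeta^ch(a)\,d\nu=\int\zeta^ch'(a)(\xi'-u^z)\,d\nu .
\]
Split $h'$ by a partition of unity into a part supported in $\{a\le d+5\}$ and a part $V$ supported in $\{a\ge d+3\}$. Then $(V\ee)^\sharp\lesssim h'$. Use Step 2 for the first part and Lemma \ref{drift}(b) for the second. At times that are not bad, the right side is at least $\frac c2\int\zeta^ch'(a)\,d\nu$. At bad times it is at least $-C$. Thus
\[
\int_0^T\!\!\int\zeta^ch'(a)\,d\nu\,dt\le C .
\]
Finally, choose $R\ge C_3$ so large that $B_R(\xi\ee)$ contains $B_1(x_t)$ and the part $\{a\le d+1\}$ of the cone in Step 1. Since $a\le|x-\xi\ee|$, \eqref{kato} follows.
\end{proof}

\subsection{Amplification of weak vorticity}
A \emph{carrier} on a time interval is a pair $(\xi,b)$, with $\xi$ Lipschitz and $b$ measurable, such that
\[
c\le\xi'\le C_2,\qquad0\le b\le\|\zeta_0\|_\infty,\qquad b(t)=0\ \text{ outside }B_{2R}(\xi(t)\ee).
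\]
Let $w=\vv[b]$, and let $X_{t,s}$ be its flow from time $s$ to time $t$. The field $w$ is uniformly log-Lipschitz. By \eqref{H} and interior estimates for harmonic functions,
\begin{equation}\label{w}
|w|\le C\langle x-\xi\ee\rangle^{-3}\ \text{ everywhere},\qquad|\nabla_{\mathbb R^3} w|\le C|x-\xi\ee|^{-4}\ \text{ outside }B_{4R}(\xi\ee).
\end{equation}
Fix $R_1\ge8R$ such that $|w|\le c/2$ outside $B_{R_1}(\xi\ee)$. Integrating \eqref{w} along trajectories gives two facts.
\begin{itemize}
\item[(T1)] If a trajectory has $\xi-z\ge R_1$ at some time, then $\xi-z$ grows afterwards at rate at least $c/2$. If it has $z-\xi\ge R_1$, then $z-\xi$ grows at that rate backward in time. These half-trajectories have length at most $C$.
\item[(T2)] There is $R_2\le C$ such that every trajectory meeting $\{r\ge R_2\}$ has length at most $1$.
\end{itemize}

A carrier on an interval containing $[-\tau,0]$, with $\xi(0)=0$, is \emph{trapping} if some trajectory lies in $B_{R_1}(\xi(t)\ee)$ both at $t=-\tau$ and at $t=0$. Let $\mathcal M$ be the space of continuous maps $\overline\Pi\to\overline\Pi$ with the topology of locally uniform convergence. Let $\mathcal X\subset\mathcal M$ be the closure of the set of maps $X_{0,-\tau}$ of trapping carriers. These maps and their inverses are equicontinuous and move points by at most $C\tau$. Hence $\mathcal X$ is compact and consists of $\nu$-preserving homeomorphisms.

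\begin{lemma}\label{seed}
For large $\tau$ there is a continuous map $\mathfrak s$ from $\mathcal M$ into a bounded subset of a finite-dimensional subspace of $C_c^\infty(\Pi)$ such that, for all $S\in\mathcal X$,
\begin{gather*}
\supp\mathfrak s(S)\subset\{z\ge R_1-c\tau\},\qquad S(\supp\mathfrak s(S))\subset\{z\le-R_1\},\\
\|\mathfrak s(S)\|_*\le1,\qquad\|\mathfrak s(S)\circ S^{-1}\|_*\ge\sqrt\tau/C .
\end{gather*}
\end{lemma}

\begin{proof}
\emph{Step 1: a long material curve.} Put $z_0=-R_1-1$ and $\alpha=R_1-c\tau+1$. Suppose first that $S$ comes from a trapping carrier. The connected set $S(\{z\le\alpha-1\})$ contains the final position of the trapped particle, where $z>z_0$. It also contains points with $z<z_0$. Hence it contains a point $(r_0,z_0)$. By (T2), $r_0<R_2$.

By \eqref{axis} and Gr\"onwall's inequality, $S$ changes $r$ by a factor between $e^{-C\tau}$ and $e^{C\tau}$, and
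\[
|S^{-1}(r,z_0)-S^{-1}(0,z_0)|\le e^{C\tau}r .
\]
Let $\rho=e^{-C\tau}/2$ and $\Sigma=[\rho,R_2]\times\{z_0\}$. Then $S^{-1}(\Sigma)$ contains a point with $z\le\alpha$, namely the preimage of $(\max\{r_0,\rho\},z_0)$. By (T2) it also contains a point with $z\ge z_0-1\ge\alpha+c\tau/2$. These properties pass to every $S\in\mathcal X$.

\emph{Step 2: a fixed test function.} Let $g(r,z)=g_1(r)g_2((z-z_0)/h)$, where $0\le g_1,g_2\le1$ and
\[
g_1\in C_c^\infty(\rho/2,R_2+1),\quad g_1=1\text{ on }[\rho,R_2],\qquad g_2\in C_c^\infty(-1,1),\quad g_2(0)=1 .
\]
For $h$ small in terms of $\tau$, we have $\|g\|_\HH^2\le C\tau/h$ and $\nu(\supp g)\le Ch$.

Fix $S\in\mathcal X$. Put $G=g\circ S$ and
\[
O=\{x\in\Pi\mid z>\alpha-1,\ S(x)\cdot\ee<-R_1\}.
\]
Let $\theta(z)\in[0,1]$ be smooth, equal to $0$ for $z\le\alpha-1/2$ and to $1$ for $z\ge\alpha$. Then $\theta G$ is continuous with compact support in $O$. Since $r\ge e^{-C\tau}\rho/2$ on $\supp G$, we may choose $h$, independently of $S$, so small that
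\begin{equation}\label{err}
\int G^2\theta'^2r^{-2}\,d\nu\le1 .
\end{equation}
By Step 1, $\theta G$ takes the value $1$ on every line $z=\text{const}\in(\alpha,\alpha+c\tau/2)$. So, if $\theta G\in H^1$, then
\[
\frac{c\tau}2\le\iint|\partial_r(\theta G)|\,dr\,dz\le(Ch)^{1/2}\|\theta G\|_\HH .
\]
We write this as $\|\theta G\|_\HH\ge3M$, where $M=c\tau/(6\sqrt{Ch})\ge1$.

We claim that some $\varphi\in C_c^\infty(O)$ satisfies
\begin{equation}\label{phi}
\|\varphi\|_\HH\le1,\qquad\int G\,\mathcal L\varphi\,d\nu>M .
\end{equation}
Otherwise $|\int G\mathcal L\varphi\,d\nu|\le M\|\varphi\|_\HH$ for all $\varphi\in C_c^\infty(O)$. By the Riesz theorem and elliptic regularity, $G\in H^1_{\rm loc}(O)$. We may then test with $\theta^2G$. Since $\nabla G\cdot\nabla(\theta^2G)=|\nabla(\theta G)|^2-G^2\theta'^2$, \eqref{err} gives
\[
\|\theta G\|_\HH^2-1\le M(\|\theta G\|_\HH+1).
\]
Thus $\|\theta G\|_\HH\le M+1<3M$, a contradiction.

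\emph{Step 3: continuous selection.} For fixed $\varphi$, the two conditions $S(\supp\varphi)\subset\{z<-R_1\}$ and $\int(g\circ S)\mathcal L\varphi\,d\nu>M$ define an open subset of $\mathcal M$. Finitely many of these sets, corresponding to functions $\varphi_1,\dots,\varphi_n$ from \eqref{phi}, cover $\mathcal X$. Choose continuous $\pi_i\ge0$ on the metrizable space $\mathcal M$, supported in these sets, with $\sum\pi_i\le1$ and with equality on $\mathcal X$. Set
\[
\mathfrak s(S)=\sum_i\pi_i(S)\,\mathcal L\varphi_i .
\]
The first three assertions are immediate. For $S\in\mathcal X$ we have $\int(\mathfrak s(S)\circ S^{-1})g\,d\nu>M$. By \eqref{dual}, $\|\mathfrak s(S)\circ S^{-1}\|_*\ge M/\|g\|_\HH\ge\sqrt\tau/C$.
\end{proof}

The next lemma shows that the gain is not lost outside $[-\tau,0]$.

\begin{lemma}\label{gain}
There are $C_4\ge1$, independent of $\tau$, and $1\le R_3\le C^*$ with the following property. For a trapping carrier, let $f(t)$ be transported by $w$, with $f(-\tau)=\mathfrak s(X_{0,-\tau})$. Then $\supp f(t)\subset B_{R_3}(0)$ for all $t$, and
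\[
\|f(t)\|_*\le C_4\quad(t\le-\tau),\qquad\|f(t)\|_*\ge\sqrt\tau/C_4\quad(t\ge0).
\]
\end{lemma}

\begin{proof}
Since $\xi(-\tau)\le-c\tau$, property (T1) applies to $\supp f$ before time $-\tau$ and after time $0$. This gives $R_3$. It also shows that, at these times, $|z-\xi|\ge D(t)$ on $\supp f(t)$, where
\[
D(t)=R_1+\tfrac c2\operatorname{dist}(t,[-\tau,0]).
\]
Apply \eqref{strain} with a cutoff $\theta(z)$ that vanishes for $|z-\xi|\le D/2$. By \eqref{energy} and \eqref{w}, $|\frac d{dt}\|f\|_*^2|\le CD^{-4}\|f\|_*^2$. The conclusion follows from Gr\"onwall's inequality and Lemma \ref{seed}.
\end{proof}

\subsection{Fixed point problem}
Let $\Lambda\le C^*$ bound both the supremum norms of the functions $\mathfrak s(S)$, $S\in\mathcal M$, and the measures of their supports. Let $P>2\tau$ and $N$ be large integers, and put
\[
\eps=N^{-1/2},\quad T=NP,\quad\beta=\tfrac35,\quad I_j=[(j-1)P,jP],\quad t_j=(j-\tfrac12)P,\quad n_j=\langle t-t_j\rangle
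\]
for $1\le j\le N$. Let $\mathcal A$ be the set of functions $\sigma$ that vanish outside $\{r\le\eps^{-4/3},\,|z|\le\eps^{-3}\}$ and satisfy
\[
|\sigma|\le\Lambda\eps,\qquad\|\sigma\|_1\le\Lambda^2/\eps,\qquad\|\sigma\|_*\le\delta/2 .
\]
It is a closed convex subset of $L^2$. On $\mathcal A$ we have $\|\sigma\|_p^p\le C^*\Lambda^p\eps^{p-2}=o(1)$, and $\|\vv[\sigma]\|_\infty=o(1)$ by Lemma \ref{ambient}. By Lemma \ref{closed}, \eqref{coh} therefore holds for all $\sigma\in\mathcal A$ once $\eps$ is small.

Fix a smooth cutoff $0\le\chi\le1$, equal to $1$ on $B_R(0)$ and supported in $B_{2R}(0)$. For $\sigma\in\mathcal A$, define $\xi$ by \eqref{xi} and put
\[
b(t)=\chi(\cdot-\xi(t)\ee)\,\zeta^c(t),\qquad x_j=\xi(t_j)\ee .
\]
Then $(\xi,b)$ is a carrier on $[0,T]$, with velocity $w$ and flow $X$. Define
\[
S_j=X_{t_j,t_j-\tau}(\cdot+x_j)-x_j,\qquad\mathfrak s_j=\mathfrak s(S_j)(\cdot-x_j).
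\]
We shall discard the particles of each seed that wander too far. Let $\Theta$ be continuous with values in $[0,1]$, equal to $1$ on $[0,4]$ and to $0$ on $[5,\infty)$. Set
\[
\vartheta_j(y)=\Theta\Big(\max_{0\le t\le T}\frac{|\Phi_t(y)-x_j|}{R_3\,n_j^\beta}\Big),\qquad
\Gamma\sigma=\eps\sum_{j=1}^N\vartheta_j\cdot(\mathfrak s_j\circ\Phi_{t_j-\tau}).
\]

\begin{lemma}\label{fixed}
If $P$ is large and then $\eps$ is small, there exist $\sigma\in\mathcal A$ and $\lambda\in(0,1]$ with $\sigma=\lambda\,\Gamma\sigma$. Moreover, $\lambda=1$ or $\|\sigma\|_*=\delta/2$.
\end{lemma}

\begin{proof}
Since $|x_j-x_k|\ge c|t_j-t_k|$, for large $P$ we have
\begin{equation}\label{sep}
|x_j-x_k|>10R_3\langle t_j-t_k\rangle^\beta\qquad(j\ne k).
\end{equation}
Evaluating at $t=t_k$ shows that $\vartheta_j\vartheta_k=0$ for $j\ne k$. Hence $|\Gamma\sigma|\le\Lambda\eps$. Also $\|\Gamma\sigma\|_1\le\Lambda^2\eps N$. The support condition in $\mathcal A$ holds because $T=P\eps^{-2}$ and $2\beta<4/3$. Thus
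\[
\sigma\longmapsto\frac{\delta}{\max\{\delta,\,2\|\Gamma\sigma\|_*\}}\,\Gamma\sigma
\]
maps $\mathcal A$ into itself.

The objects $\Phi$, $Z$, $\xi$, $w$ and $X$ depend continuously on $\sigma\in\mathcal A$, locally uniformly. So the map is continuous. For fixed parameters, the flows $\Phi_t$ have a common modulus of continuity. The functions $\Gamma\sigma$ are therefore equicontinuous, and the image is precompact. Schauder's theorem gives a fixed point.
\end{proof}

\subsection{Asymptotic behavior}
We now study this fixed point as $\eps\to0$. Write $\sigma(t)=\sum_j\sigma_j(t)$, where $\sigma_j(t)$ is the $j$-th term of $\lambda\Gamma\sigma$ transported by $\Phi_t$. By construction,
\begin{equation}\label{size}
\|\sigma_j\|_\infty+\|\sigma_j\|_1\le C^*\eps,\qquad|x-x_j|\le5R_3n_j^\beta\ \text{ on }\supp\sigma_j(t),\qquad0\le t\le T .
\end{equation}
In particular \eqref{weak} holds, and all of Subsection \ref{motion} applies. We compare $\sigma_j$ with the uncut seed transported by the carrier alone,
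\[
\tilde\sigma_j(t)=\lambda\eps\,\mathfrak s_j\circ X_{t_j-\tau,t}.
\]

\begin{lemma}\label{most}
There is a set $J$ of $N-o(N)$ indices such that the carrier, translated by $(t_j,x_j)$, is trapping for each $j\in J$, and
\[
\sum_{j\in J}\sup_{t\in I_j}\|\sigma_j(t)-\tilde\sigma_j(t)\|_1=o(\eps N).
\]
\end{lemma}

\begin{proof}
Let $J$ consist of those $j$ for which $[t_j-\eps^{-1/2},t_j+\eps^{-1/2}]$ lies in $[0,T]$ and the integral of $k$ over this interval is at most $\eps$. By \eqref{kato}, at most $C\eps^{-3/2}=o(N)$ indices are excluded.

Put $\ell=\zeta^c-b$, so that $u-w=\vv[\sigma(t)]+\vv[\ell]$. Fix $\rho$. On $B_\rho(\xi\ee)$ the first term is $o(1)$ by Lemma \ref{ambient}. The second is at most $C(\rho)k(t)^{1/2}$ there: use \eqref{sup} for the part of $\ell$ in $B_{2\rho}(\xi\ee)$, and \eqref{H} with the Cauchy--Schwarz inequality for the rest. Since $w$ is log-Lipschitz, Osgood's lemma gives the following. Fix $n_0\ge P$. Uniformly in $j\in J$, trajectories of $u$ and $w$ that agree at one time in $[t_j-n_0,t_j+n_0]$, within a fixed distance of $x_j$, remain $o(1)$-close on that interval.

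Consider the variation of $\chi(\Phi_t(y)-\xi(t)\ee)$ over $[t_j-\tau,t_j]$. Its integral against $\zeta_0\,d\nu$ is at most $C\int_{t_j-\tau}^{t_j}k\,dt\le C\eps<m$. The particles with $\chi=1$ at time $t_j-\tau$ carry circulation at least $m$. So one of them has $\chi>0$ throughout, and thus stays in $B_{2R}(\xi\ee)$. The nearby trajectory of $w$ shows that the carrier is trapping.

The comparison of trajectories also shows that, without the factor $\vartheta_j$, the difference $\sigma_j-\tilde\sigma_j$ would be $o(\eps)$ in $L^1$ on $I_j$. Let $D_j=\Phi_{t_j-\tau}^{-1}(\supp\mathfrak s_j)$. It remains to prove that
\begin{equation}\label{cut}
\sum_{j\in J}\nu\big(D_j\cap\{\vartheta_j<1\}\big)=o(N).
\end{equation}

Let $j\in J$ and $y\in D_j$. By Lemma \ref{gain}, $|\Phi_t(y)-x_j|\le2R_3$ for $|t-t_j|\le n_0$. If $\vartheta_j(y)<1$, then $|\Phi_t(y)-x_j|=4R_3n_j^\beta$ at some time. We treat times after $t_j$; earlier times are handled in the same way. Let $t_j^*(y)$ be the first such time. For $n=2^in_0$, $i\ge0$, let $D_{j,n}$ be the set of $y\in D_j$ with $n<t_j^*(y)-t_j\le2n$. Each of these trajectories has length at least $n^\beta$ on $[t_j,t_j^*(y)]$.

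At a given time $t$, consider the sets
\[
E_j(t)=\{\Phi_t(y)\mid y\in D_{j,n},\ t_j\le t\le t_j^*(y)\}.
\]
They are disjoint, by \eqref{sep} evaluated at the later of the two times $t_j$, $t_k$. At most $3n$ of them are nonempty, and each has measure at most $\Lambda$. Since $\|u\|_2\le A$,
\[
n^\beta\sum_{j\in J}\nu(D_{j,n})\le\int_0^T\!\!\int_{\bigcup_jE_j(t)}|u|\,d\nu\,dt\le C^*Tn^{1/2}.
\]
Summing over $n$ bounds the left side of \eqref{cut} by $C^*PNn_0^{-1/10}$. Let $\eps\to0$ and then $n_0\to\infty$.
\end{proof}

On $I_j$, both $\sigma_j$ and $\tilde\sigma_j$ are supported in a ball of radius independent of $\eps$. For functions supported there, $(f,g)_*$ and $\T(f,w,g)$ are bounded by a constant independent of $\eps$ times $\min\{\|f\|_\infty\|g\|_1,\|f\|_1\|g\|_\infty\}$. By Lemma \ref{most} and $\eps^2N=1$, in the two sums below we may therefore drop the indices outside $J$ and replace $\sigma_j$ by $\tilde\sigma_j$, with an error $o(1)$. Then \eqref{energy} and Lemma \ref{gain} give
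\begin{align}
\sum_j\|\sigma_j((j-1)P)\|_*^2&\le C_4^2\lambda^2+o(1),\label{in}\\
2\sum_j\int_{I_j}\T(\sigma_j,w,\sigma_j)\,dt&\ge\big(\tau C_4^{-2}-C_4^2\big)\lambda^2+o(1).\label{out}
\end{align}

It remains to show that the other interactions do not matter. From \eqref{size}, \eqref{sup} and \eqref{w} we have
\begin{equation}\label{one}
\sup_x\int\frac{|\sigma_j(y)|}{|x-y|}\,d\nu(y)\le C^*\eps n_j^{\beta/2},\qquad r|w|\le C^*n_j^{\beta-3}\ \text{ on }\supp\sigma_j .
\end{equation}
Suppose that $|t_j-t_k|\ge C^*(n_j^\beta+n_k^\beta)$, with a suitable $C^*$. Then the supports of $\sigma_j$ and $\sigma_k$ are at distance at least $c|t_j-t_k|/2$. In that case \eqref{H} and \eqref{K} give
\begin{equation}\label{two}
\sup_{\supp\sigma_j}|\vv[\sigma_k]|\le\frac{C^*\eps\,n_k^{2\beta}}{|t_j-t_k|^3},\qquad|(\sigma_j,\sigma_k)_*|\le\frac{C^*\eps^2(n_jn_k)^{2\beta}}{|t_j-t_k|^3}.
\end{equation}
For large $P$ this applies whenever $t\in I_j$ and $k\ne j$. In that situation $n_k$ is comparable to $|k-j|P$.

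We first estimate the initial energy of the seeds.

\begin{lemma}\label{cost}
There holds $\|\sigma\|_*^2\le C_4^2\lambda^2+C^*P^{-1/5}+o(1)$.
\end{lemma}

\begin{proof}
For $t\in I_j$, let $f=\sum_{k>j}\sigma_k(t)$ be the sum of the seeds that are still waiting. Let $U$ be the supremum of $\|f\|_*$ over all $j$ and $t\in I_j$. Put $\bar z=\xi(jP)+R$ and $\bar x=\bar z\ee$. By \eqref{cone} and \eqref{size}, for large $P$,
\[
\supp(\zeta-f)\subset\{z\le\bar z\},\qquad\supp f\subset\big\{z-\bar z\ge\max\{2r,cP/4\}\big\}.
\]
Take $\theta=1$ on the last set, supported in $\{z-\bar z\ge\max\{r,cP/8\}\}$, with $|\nabla\theta|\le C/|x-\bar x|$. The field $\vv[\zeta-f]$ is harmonic in $\{z>\bar z\}$ and has $L^2$ norm at most $A+U$. Interior estimates, \eqref{energy} and \eqref{strain} yield
\begin{equation}\label{wait}
\Big|\frac d{dt}\|f\|_*^2\Big|=2\big|\T(f,\vv[\zeta-f],f)\big|\le C(1+U)\int_{|x-\bar x|\ge cP/8}\frac{|\vv[f]|^2}{|x-\bar x|^{5/2}}\,d\nu .
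\end{equation}

We claim that
\begin{equation}\label{local}
\int_{B_d(\bar x)}|\vv[f]|^2\,d\nu\le C^*\eps^2P^{-1}d^{23/10}\qquad\text{for }d\ge cP/8 .
\end{equation}
Write $f=f_1+f_2$, where $f_1$ collects the seeds with $n_k\le Cd$. Here $C$ is so large that each remaining seed is at distance at least $cn_k/16$ from $B_d(\bar x)$. On that ball \eqref{H} gives $|\vv[f_2]|\le C^*\eps P^{-1}d^{2\beta-2}$. So $f_2$ contributes at most $C^*\eps^2P^{-2}d^{7/5}$.

The sum $f_1$ has at most $Cd/P$ terms. For any two of them, \eqref{K}, \eqref{one} and H\"older's inequality give
\[
|(\sigma_k,\sigma_l)_*|\le C^*\eps^2d^{11\beta/10+\beta/20}\le C^*\eps^2d^{7/10}.
\]
For fixed $k$, use this bound for the at most $C^*d^\beta$ indices $l$ with $|t_k-t_l|\le C^*d^\beta$, and use \eqref{two} for the others. We find
\[
\sum_l|(\sigma_k,\sigma_l)_*|\le C^*\eps^2\big(d^{13/10}+d^{2\beta}\big).
\]
Summing over $k$ proves \eqref{local}.

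By a dyadic decomposition, the right side of \eqref{wait} is at most $C^*(1+U)\eps^2P^{-6/5}$. Its integral over $[0,T]$ is at most $C^*(1+U)P^{-1/5}$.

At time $(j-1)P$ the seed $\sigma_j$ is removed from the waiting sum. By \eqref{two}, this lowers the squared norm by $\|\sigma_j\|_*^2$, up to an error $C^*\eps^2P^{4\beta-3}=C^*\eps^2P^{-3/5}$. The sum starts as $\sigma$ and ends as zero. Hence \eqref{in} gives
\[
\max\{U^2,\|\sigma\|_*^2\}\le C_4^2\lambda^2+C^*(1+U)P^{-1/5}+o(1).
\]
This implies first that $U\le C^*$, and then the lemma.
\end{proof}

Next we use the fact that only a bounded amount of energy is available. It is essential that the first constant on the right below does not depend on $\tau$.

\begin{lemma}\label{supply}
There holds $(\tau C_4^{-2}-C_4^2)\lambda^2\le C+C^*P^{-1/10}+o(1)$.
\end{lemma}

\begin{proof}
In this proof $\sigma$ stands for $\sigma(t)$. Let $\ell=\zeta^c-b$ and $f=\zeta-b=\sigma+\ell$. Then $\|f\|_*\le C$. Since $u=w+\vv[f]$, identity \eqref{energy} gives
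\begin{multline}\label{balance}
\frac d{dt}\,\frac12\|f\|_*^2=\T(\sigma,w,\sigma)+\T(\sigma,w,\ell)+\T(\ell,w,f)\\
-\int\zeta^c\,(u-\xi'\ee)\cdot\nabla\chi(x-\xi\ee)\,\K f\,d\nu .
\end{multline}
By \eqref{growth} and \eqref{w}, $|w|\,|\nabla\K f|\le C\langle x-\xi\ee\rangle^{-3/2}$, and $|\K f|\le C$ on $B_{2R}(\xi\ee)$. The last two terms of \eqref{balance} are thus bounded by $Ck(t)$. By \eqref{kato}, their time integrals are bounded by $C$.

For the second term, fix $y\in\supp\ell$ and put $D=|y-\xi\ee|$. By \eqref{growth}, $R\le D\le CT^2$. The seeds with $n_j\le D/C^*$ are at distance at least $D/2$ from $y$. Using \eqref{one}, we get
\[
\int\frac{|\sigma|\,r|w|}{|x-y|}\,d\nu(x)\le\frac{C^*\eps}D\sum_jn_j^{\beta-3}+C^*\eps\sum_{n_j>D/C^*}n_j^{3\beta/2-3}\le\frac{C^*\eps}D .
\]
Hence $|\T(\sigma,w,\ell)|\le C^*\eps T^{1/5}k(t)$. Its time integral is $o(1)$.

It remains to treat the first term. On $\supp\sigma_j$ we have $|\vv[\sigma]|\le C^*\eps n_j^{1+\beta/2}$. This follows from \eqref{one} for the seeds with $n_k\le C^*n_j$, and from \eqref{two} for the others. Therefore
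\[
|\T(\sigma_j,w,\sigma)|\le C^*\eps^2n_j^{3\beta/2-2}=C^*\eps^2n_j^{-11/10}.
\]
The integral of this bound over $t\notin I_j$ is at most $C^*\eps^2P^{-1/10}$. For $t\in I_j$, \eqref{one} and \eqref{two} give
\[
|\T(\sigma_j,w,\sigma-\sigma_j)|\le C^*\eps^2P^{2\beta-3}n_j^{\beta-3}.
\]
Summing over $j$, we obtain
\[
\Big|\int_0^T\T(\sigma,w,\sigma)\,dt-\sum_j\int_{I_j}\T(\sigma_j,w,\sigma_j)\,dt\Big|\le C^*P^{-1/10}.
\]
Now integrate \eqref{balance} over $[0,T]$ and use \eqref{out}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm}]
Let $C$ be the constant in Lemma \ref{supply}. Choose $\tau$ so large that Lemma \ref{seed} applies and
\[
\big(\tau C_4^{-2}-C_4^2\big)\frac{\delta^2}{8C_4^2}>C+1 .
\]
Then choose $P$ large and $\eps$ small, so that in each of Lemmas \ref{cost} and \ref{supply} the last two terms add up to less than $\delta^2/8$.

If $\lambda<1$, then $\|\sigma\|_*^2=\delta^2/4$, and Lemma \ref{cost} gives $\lambda^2\ge\delta^2/(8C_4^2)$. The same bound is trivial if $\lambda=1$. In both cases Lemma \ref{supply} contradicts the choice of $\tau$.

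The conditions on $\eta$ were imposed in Lemmas \ref{position} and \ref{drift} and just after the latter. They involve only $\zeta_0$ and $m$. This completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
Suppose that each state of $\bar\zeta$ is supported in a translate of $B_\rho(0)$. Cover $B_{\rho+1}(0)$ by $n$ unit discs. Apply Theorem \ref{thm} with $m=\kappa/(2n)$ and $L=2\rho+4$. In either alternative of (ii),
\[
\int_{B_{\rho+1}(a\ee)}\zeta^c(t)\,d\nu\le\kappa-\eta\qquad\text{for all }a\in\mathbb R .
\]
Choose $\varphi\in C_c^\infty(\Pi\cap B_{\rho+1}(0))$ with $0\le\varphi\le1$ and
\[
\|\zeta_0\|_\infty\,\nu\big(B_\rho(0)\cap\{\varphi<1\}\big)\le\eta/4 .
\]
We may assume that $\delta\,\nu(B_{\rho+1}(0))\le\eta/4$. If $f$ is as in the statement and is supported in $B_\rho(a\ee)$, then
\[
\int(f-\zeta(t))\,\varphi(\cdot-a\ee)\,d\nu\ge\eta/4 .
\]
Both conclusions follow from \eqref{dual} and H\"older's inequality.
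\end{proof}

\section{Appendix}

Here we prove the estimates for the Biot--Savart law stated in Lemma \ref{kernel}.

\begin{proof}[Proof of Lemma \ref{kernel}]
With $s=d^2/(rr')$, the Green's function is
\[
K(x,y)=\frac{\sqrt{rr'}}{2\pi}F(s),\qquad F(s)=\int_0^\pi\frac{\cos\phi\,d\phi}{(2-2\cos\phi+s)^{1/2}} .
\]
By \cite[Section 2]{FS}, $s|F'(s)|\lesssim1$, and $|F(s)|+s|F'(s)|\le C_as^{-a}$ for each $0<a\le3/2$. The choices $a=1/20$ and $a=3/2$ give \eqref{K}.

With $(h_1,h_2)^\perp=(-h_2,h_1)$, differentiation gives
\[
H(x,y)=\frac1{2\pi r}\Big[\Big(\frac F2-sF'\Big)\sqrt{\frac{r'}r}\,\ee+2F'\,\frac{(x-y)^\perp}{\sqrt{rr'}}\Big].
\]
If $d\ge r'/2$, then $r\le3d$, and $a=3/2$ gives $|H|\lesssim r'^2d^{-3}$. If $d<r'/2$, then $r$ and $r'$ are comparable, and $|H|\lesssim1/d$. This proves the first bound in \eqref{H}. It also proves the second when $d\ge r'/2$. When $d<r'/2$, the terms containing $\ee$ are $\lesssim(r'd)^{-1/2}$ by the choice $a=1/4$. The other two terms in $H(x,y)+H(y,x)$ add up to $\lesssim s^{-1/2}|1/r-1/r'|\lesssim1/r'$. This proves \eqref{H}.

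For \eqref{sup}, splitting at distance $\rho$ gives the bound $2\pi\rho\|rf\|_\infty+\|f\|_1/\rho$. It remains to optimize in $\rho$.

For \eqref{near}, let $\mathbf B\subset\mathbb R^3$ be a ball of radius $\rho$ centered on the circle represented by $x$. The field $\vv[f]-\vv[f\mathbf 1_{B_\rho(x)}]$ is harmonic in $\mathbf B$, so its value at the center is its mean. There are $\gtrsim(r+\rho)/\rho$ disjoint rotated copies of $\mathbf B$. Hence the mean of $|\vv[f]|$ is $\lesssim\rho^{-1}(r+\rho)^{-1/2}\|f\|_*$. The mean over $\mathbf B$ of the inverse distance to any circle is $\lesssim1/\rho$. By \eqref{H}, this bounds the other term.

Write $\vv[f]=(v^r,v^z)$, so that $rf=\partial_zv^r-\partial_rv^z$. Integration by parts and incompressibility give
\[
\int fv^z\,d\nu=\frac12\int_{\mathbb R}v^z(0,z)^2\,dz+\iint\frac{(v^r)^2}r\,dr\,dz .
\]
On the axis, $H=\frac12r'^2d^{-3}\ee$. This proves \eqref{virial}.

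For \eqref{axis}, use the Biot--Savart law in $\mathbb R^3$. The vorticity $\boldsymbol\omega=rf\ee_\theta$ satisfies $|\boldsymbol\omega(y)|\le\|f\|_\infty|y-x_0|$. Treat the regions $|y-x_0|\le2|x-x_0|$ and $|y-x_0|>2|x-x_0|$ separately. In both, the integrand of the difference is
\[
\lesssim\|f\|_\infty|x-x_0|\,\big(|y-x|^{-2}+|y-x_0|^{-2}\big).
\]
Integrating over the ball of radius $\rho$ gives \eqref{axis}.

Finally, with $v=\vv[f]$ we have
\[
f\,\nabla\K f=\boldsymbol\omega\times v=\operatorname{div}(v\otimes v)-\tfrac12\nabla|v|^2 .
\]
Multiplying by $\theta w$ and integrating by parts in $\mathbb R^3$ gives \eqref{strain}.
\end{proof}

\end{document}
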